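\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\conv}{conv}

\title[The linear Ehrhart coefficient by double counting]
{Positivity of the linear Ehrhart coefficient of generalized permutahedra
by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jochemko and Ravichandran, and independently Castillo and Liu, proved that the
linear Ehrhart coefficient $E_1(P)$ of a lattice generalized permutahedron
$P\subset\R^d$ is nonnegative. We give a one-page proof. Counting lattice points
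along lines shows that $(d-1)E_1(P)$ is a width of $P$ plus the sum of the linear
coefficients of $d-1$ projections of $P$, and positivity follows by induction.
The proof uses only Ehrhart's theorem and the defining inequalities of $P$.
\end{abstract}

\maketitle

\section{Introduction}

Ehrhart's theorem \cite{Ehr}, \cite[Chapter~3]{BR} states that for a nonempty
lattice polytope $P\subset\R^d$, the function $E_P(t)=|tP\cap\Z^d|$ of the
integer $t\ge1$ is a polynomial with constant term $1$. We write $E_1(P)$ for its
linear coefficient, and put $E_\emptyset(t)=0$.

Let $\Pi_d$ be the convex hull of the permutations of $(1,\dots,d)$. A polytope
$P\subset\R^d$ is a \emph{generalized permutahedron} if $P+R=\lambda\Pi_d$ for
some polytope $R$ and some $\lambda>0$. Let $\cP_d$ be the class of these
polytopes. It contains the simplices $\Delta_I=\conv\{e_i:i\in I\}$ for
$\emptyset\ne I\subseteq[d]$. A function $\varphi\colon\cP_d\to\R$ is
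\emph{Minkowski linear} if
$\varphi(\lambda P+\mu Q)=\lambda\varphi(P)+\mu\varphi(Q)$ for all
$\lambda,\mu\ge0$. Put $H_m=1+\frac12+\dots+\frac1m$ and $H_0=0$.

We reprove the following theorem of Jochemko and Ravichandran
\cite[Proposition~4.3 and Theorem~4.5]{JR}. Part~(i) was proved independently by
Castillo and Liu \cite[Theorem~7.5]{CL}, to whom the strict inequality is due.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] If $P\in\cP_d$ is a lattice polytope, then $E_1(P)\ge0$, with equality
only if $P$ is a point.
\item[(ii)] Let $\cE$ be the Minkowski linear function on $\cP_d$ with
$\cE(\Delta_I)=H_{|I|-1}$ for all nonempty $I$. Then $\cE$ agrees with $E_1$ on
lattice polytopes, and $\cE(P)\ge0$ for every $P\in\cP_d$.
\end{enumerate}
\end{theorem}

The analogue of (i) for the quadratic coefficient is false, as Ferroni showed
\cite{Fer}.

\subsection*{Previous proofs}
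Jochemko and Ravichandran start from two structural results.
\begin{enumerate}
\item[(A)] $E_1$ is additive under Minkowski sums \cite[Corollary~23]{BL}. This
comes from the Bernstein--McMullen multivariate extension of Ehrhart's theorem.
\item[(B)] Every lattice generalized permutahedron is an integral signed
Minkowski sum of the simplices $\Delta_I$ \cite{ABD}.
\end{enumerate}
They classify the nonnegative, symmetric, translation-invariant Minkowski linear
functions by cone duality. They then expand $\cE$ in the generators by inverting
a matrix of binomial coefficients, and show by integration that the coefficients
are nonnegative. Castillo and Liu instead use the Berline--Vergne local formula
and a computation for hypersimplices.

The simplest earlier proof that I know is Panzer's \cite{Pan}, written for
matroid polytopes. It also starts from (A) and (B). It evaluates an alternating
sum of harmonic numbers to express $E_1$ through the rank function, and then
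bounds that expression.

\subsection*{What is new}
For $S\subseteq[d]$ write $x(S)=\sum_{i\in S}x_i$, and let
\[
w_S(P)=\max_{x\in P}x(S)-\min_{x\in P}x(S)\ \ge\ 0
\]
be the corresponding width of $P$. Put $D=\{1,\dots,d-1\}$. For $j\in D$ let
$P_j\subset\R^{d-1}$ be the image of $P$ under the map
\[
\pi_j(x)=(x_1,\dots,x_{j-1},\,x_j+x_d,\,x_{j+1},\dots,x_{d-1}).
\]
If $P$ is a lattice generalized permutahedron, then so is $P_j$
(Lemma~\ref{lem:std}). The contribution of this paper is the following recursion
and its direct proof.

\begin{theorem}\label{thm:rec}
If $d\ge2$ and $P\in\cP_d$ is a lattice polytope, then
\begin{equation}\label{eq:rec}
(d-1)\,E_1(P)=w_D(P)+\sum_{j\in D}E_1(P_j).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If $d=1$, then $P$ is a point and $E_1(P)=0$. So \eqref{eq:rec} gives
$E_1(P)\ge0$ by induction on $d$. Suppose $P$ is not a point. Since $x([d])$ is
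constant on $P$, either $w_D(P)>0$, or $x_d$ is constant on $P$ and then $P_1$ is
not a point. Strict positivity follows by the same induction.
\end{proof}

The proof of \eqref{eq:rec} is a double count followed by a sign-reversing
involution. It uses neither (A) nor (B), and no local formula, special polytope,
binomial identity or integral. There is also nothing to estimate, because a width
is nonnegative by definition.

Section~\ref{sec:std} recalls the usual inequality description of $P$, and
Section~\ref{sec:proof} proves \eqref{eq:rec}. Section~\ref{sec:cons} deduces
part~(ii) and a closed formula. The classification theorem of \cite{JR} is not
needed for any of this. As it is the other principal result of that paper, we
give it a short separate proof in Section~\ref{sec:class}.

\section{The inequality description}\label{sec:std}

This section is standard; see \cite{Edm,Fuj,PRW}. Let
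$h_P(u)=\max_{x\in P}\langle u,x\rangle$. A \emph{chamber} is a cone
$\{u:u_{\sigma(1)}\ge\dots\ge u_{\sigma(d)}\}$, where $\sigma$ is a permutation
of $[d]$. We use the common equivalent form of the definition
\cite[Appendix]{PRW}: a nonempty polytope $P$ lies in $\cP_d$ if and only if
$h_P$ is linear on each chamber. Let $\one_S$ be the indicator vector of $S$, and
put
\[
f_P(S)=h_P(\one_S)=\max_{x\in P}x(S).
\]

\begin{lemma}\label{lem:std}
Let $P\in\cP_d$ and $f=f_P$. Then
\begin{gather}
P=\{x\in\R^d: x([d])=f([d]),\ \ x(S)\le f(S)\text{ for all }S\subseteq[d]\},
\label{eq:ineq}\\
f(S\cup T)+f(S\cap T)\le f(S)+f(T)\qquad\text{for all }S,T\subseteq[d].
\label{eq:sub}
\end{gather}
Moreover $-P\in\cP_d$, and $P_j\in\cP_{d-1}$ for each $j\in D$.
\end{lemma}

\begin{proof}
The inequalities $\langle u,x\rangle\le h_P(u)$ define $P$. Each chamber is
positively spanned by $\pm\one_{[d]}$ and the vectors $\one_S$ that it contains,
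so these vectors $u$ suffice. This is \eqref{eq:ineq}. The vectors
$\one_{S\cup T}$ and $\one_{S\cap T}$ lie in a common chamber, so the left side
of \eqref{eq:sub} equals $h_P(\one_S+\one_T)\le f(S)+f(T)$. Finally,
$h_{-P}(u)=h_P(-u)$ and $h_{P_j}(u)=h_P(u_1,\dots,u_{d-1},u_j)$, and both linear
substitutions send each chamber into a chamber.
\end{proof}

\section{Proof of the recursion}\label{sec:proof}

Let $P\in\cP_d$ be a lattice polytope, so that $f=f_P$ is integer valued. Let
$t\ge1$ be an integer and $X=tP\cap\Z^d$. For $j\in D$ put $v_j=e_j-e_d$.

\subsection*{Step 1: tight sets}
Call a subset $S\subseteq D$ \emph{tight} at $x\in X$ if $x(S)=tf(S)$. If $S$ and
$T$ are tight at $x$, then so is $S\cup T$, because by \eqref{eq:sub}
\[
x(S\cup T)=x(S)+x(T)-x(S\cap T)\ \ge\ t\bigl(f(S)+f(T)-f(S\cap T)\bigr)
\ \ge\ tf(S\cup T).
\]
So there is a largest tight set $M(x)\subseteq D$, possibly empty. Adding $v_j$
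to $x$ preserves $x([d])$, raises $x(S)$ by $1$ when $j\in S\subseteq D$, and
raises no other $x(S)$. By \eqref{eq:ineq} and integrality,
\begin{equation}\label{eq:last}
x+v_j\notin X\iff j\in M(x).
\end{equation}

\subsection*{Step 2: the double count}
Fix $j\in D$. The fibres of $\pi_j$ cut $X$ into \emph{$j$-strings}
$x,\,x+v_j,\,\dots,\,x+mv_j$ with $m\ge0$. There is one string over each lattice
point $y$ of $tP_j$. Indeed, the real numbers $s$ with $(y,0)+sv_j\in tP$ form a
nonempty interval, and its endpoints are integers by \eqref{eq:ineq}, since
$v_j(S)\in\{0,\pm1\}$. So the number of $j$-strings is $E_{P_j}(t)$.

A $j$-string with first point $a$ and last point $b$ has $1+b_j-a_j$ points. The
first points for $P$ are the negatives of the last points for $-P$. Summing over
all $j$ and all $j$-strings therefore gives
\begin{equation}\label{eq:count}
(d-1)\,E_P(t)=\sum_{j\in D}E_{P_j}(t)+U_P(t)+U_{-P}(t),
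\end{equation}
where $U_P(t)$ is the sum of $x_j$ over all pairs $(x,j)$ such that $x$ is the
last point of a $j$-string. Now group these pairs by $x$. By \eqref{eq:last} and
the tightness of $M(x)$,
\begin{equation}\label{eq:U}
U_P(t)=\sum_{x\in X}\ \sum_{j\in M(x)}x_j=\sum_{x\in X}t\,f(M(x))
=t\sum_{S\subseteq D}f(S)\,N_S(t),
\end{equation}
where $N_S(t)$ is the number of $x\in X$ with $M(x)=S$.

\subsection*{Step 3: constant terms}
We claim that \emph{$N_S(t)$ is a polynomial whose constant term is $1$ if $S=D$
and $0$ otherwise.}

For a family $\cB$ of subsets of $D$, let $F(\cB)$ be the face of $P$, possibly
empty, on which $x(T)=f(T)$ for all $T\in\cB$. We have $M(x)=S$ exactly when $S$
is tight at $x$ and no proper superset of $S$ is. By inclusion--exclusion,
\begin{equation}\label{eq:ie}
N_S(t)=\sum_{\cA\subseteq\{T\,:\,S\subsetneq T\subseteq D\}}
(-1)^{|\cA|}\,E_{F(\cA\cup\{S\})}(t).
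\end{equation}
Each Ehrhart polynomial on the right has constant term $1$ if its face is
nonempty, and $0$ otherwise. If $S=D$, the only term is $E_{F(\{D\})}(t)$, and
the claim holds.

If $S\ne D$, pair each family $\cA$ not containing $D$ with $\cA\cup\{D\}$. The
two constant terms in \eqref{eq:ie} cancel, because
\[
F(\cB)\ne\emptyset\iff F(\cB\cup\{D\})\ne\emptyset .
\]
To see the forward implication, take $t=1$ and a lattice point $x\in F(\cB)$ with
$x_d$ minimal. Suppose $j\in D\setminus M(x)$. Then $x+v_j\in P$ by
\eqref{eq:last}. No member of $\cB$ contains $j$ or $d$, so $x+v_j\in F(\cB)$,
contradicting minimality. Hence $M(x)=D$, and $x\in F(\cB\cup\{D\})$. This proves
the claim.

\medskip
By the claim and \eqref{eq:U}, $U_P(t)$ is a polynomial with linear coefficient
$f_P(D)$. The same argument applies to $-P$, and $f_P(D)+f_{-P}(D)=w_D(P)$.
Comparing linear coefficients in \eqref{eq:count} gives \eqref{eq:rec}. \qed

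\medskip
Step~1 is classical polymatroid theory, where $M$ is called the saturation
function \cite{Edm,Fuj}. Step~2 is a lattice version of the familiar computation
of a volume by applying the divergence theorem to the vector field $x\mapsto x$.

\section{Arbitrary real vertices, and a closed formula}\label{sec:cons}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Define $W$ on all generalized permutahedra by $W=0$ on $\cP_1$ and
\[
(d-1)\,W(P)=w_D(P)+\sum_{j\in D}W(P_j)\qquad(P\in\cP_d,\ d\ge2).
\]
Widths are nonnegative and Minkowski linear, and the maps $\pi_j$ are linear. So
$W$ is nonnegative and Minkowski linear, by induction. By Theorem~\ref{thm:rec},
$W=E_1$ on lattice polytopes. In particular, if $|I|=m+1$, then $W(\Delta_I)$ is
the linear coefficient of $\binom{t+m}{m}=\prod_{i=1}^m(1+t/i)$, which is $H_m$.
Thus $W$ has the defining properties of $\cE$.
\end{proof}

The definition of $\cE$ presupposes that a Minkowski linear function is
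determined by its values on the $\Delta_I$. For completeness, here is the reason
\cite{ABD}. M\"obius inversion gives real numbers $y_I$ with
$f_P([d])-f_P([d]\setminus T)=\sum_{\emptyset\ne I\subseteq T}y_I$ for all $T$.
Hence
\[
f_P(S)=\sum_{I\cap S\ne\emptyset}y_I=\sum_I y_If_{\Delta_I}(S),
\]
and \eqref{eq:ineq} gives
$P+\sum_{y_I<0}|y_I|\Delta_I=\sum_{y_I>0}y_I\Delta_I$.

The recursion is easy to solve. If a permutation $\sigma$ of $[d]$ has exactly
two cycles (counting fixed points), with underlying sets $S$ and
$[d]\setminus S$, put $w_\sigma(P)=w_S(P)=w_{[d]\setminus S}(P)$.

\begin{corollary}\label{cor:formula}
For every lattice polytope $P\in\cP_d$,
\[
(d-1)!\,E_1(P)=\sum_{\sigma}w_\sigma(P),
\]
where $\sigma$ runs over the permutations of $[d]$ with exactly two cycles.
\end{corollary}

\begin{proof}
Both sides vanish for $d=1$. For $d\ge2$, exactly $(d-2)!$ of these permutations
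fix $d$, and each contributes $w_D(P)$. Every other $\sigma$ arises in exactly
one way from a permutation $\tau$ of $D$ with two cycles, by inserting $d$ after
some $j\in D$ in its cycle. In that case $w_\sigma(P)=w_\tau(P_j)$. By induction,
the sum is $(d-2)!$ times the right side of \eqref{eq:rec}.
\end{proof}

For the base polytope of a matroid with rank function $r$, we have
$w_S=r(S)+r([d]\setminus S)-r([d])$. In that case Corollary~\ref{cor:formula} is
a rearrangement of Panzer's formula \cite[Theorem~1]{Pan}.

\section{The classification of symmetric functionals}\label{sec:class}

This section uses only Lemma~\ref{lem:std}. Call a function on $\cP_d$
\emph{invariant} if it is Minkowski linear and is unchanged by translations and
by permutations of the coordinates. For $0\le s\le d$ let $m_s(P)$ be the mean of
$f_P(S)$ over the sets $S$ of size $s$, and put
\[
a_k=2m_k-m_{k-1}-m_{k+1}\qquad(1\le k\le d-1).
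\]

\begin{theorem}[{\cite[Theorem~3.3]{JR}}]
The nonnegative invariant functions on $\cP_d$ form a simplicial cone of
dimension $d-1$, with generators $a_1,\dots,a_{d-1}$.
\end{theorem}

We average the polytope instead of the functional, which avoids cone duality. The
average is an ordinary permutahedron, and its decomposition into hypersimplices
is well known \cite{Pos}.

\begin{proof}
The number $a_k(P)$ is the mean of
\begin{equation}\label{eq:defect}
f_P(K\cup\{p\})+f_P(K\cup\{q\})-f_P(K)-f_P(K\cup\{p,q\})
\end{equation}
over the $\binom d2\binom{d-2}{k-1}$ choices of a pair $\{p,q\}$ and a set $K$ of
size $k-1$ disjoint from it. So $a_k$ is invariant, and it is nonnegative by
\eqref{eq:sub}.

For $1\le l\le d-1$ let $Q_l=\conv\{\one_S:|S|=l\}$. The value $h_{Q_l}(u)$ is
the sum of the $l$ largest coordinates of $u$. So $Q_l\in\cP_d$ and
$f_{Q_l}(S)=\min(|S|,l)$. Hence $a_k(Q_l)=\delta_{kl}$, and the $a_k$ are
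linearly independent.

The sequence $s\mapsto m_s(P)-\sum_k a_k(P)\min(s,k)$ vanishes at $0$ and has
zero second differences, so it equals $cs$ for some $c\in\R$. Therefore, summing
over all permutations $\sigma$ of the coordinates,
\[
\frac1{d!}\sum_{\sigma}\sigma P=c\,\one_{[d]}+\sum_{k=1}^{d-1}a_k(P)\,Q_k .
\]
Indeed, both sides lie in $\cP_d$ and have $f(S)=m_{|S|}(P)$, so they agree by
\eqref{eq:ineq}. Applying an invariant function $\varphi$ gives
$\varphi=\sum_k\varphi(Q_k)\,a_k$. If $\varphi$ is nonnegative, then so are these
coefficients.
\end{proof}

These are the generators of \cite{JR}, up to order and scaling. For $P=\Delta_I$,
the expression \eqref{eq:defect} is $1$ if $p,q\in I$ and $K\cap I=\emptyset$,
and is $0$ otherwise. So for $|I|=i+1$,
\[
\binom d2\binom{d-2}{k-1}\,a_k(\Delta_I)=\binom{i+1}{2}\binom{d-i-1}{k-1}
=\binom{i+1}{2}\binom{d-i-1}{(d-k)-i}.
\]
These are the values that define the generator called $f_{d-k}$ in \cite{JR}.

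\begin{thebibliography}{99}

\bibitem{ABD}
F.~Ardila, C.~Benedetti and J.~Doker,
\emph{Matroid polytopes and their volumes},
Discrete Comput. Geom. \textbf{43} (2010), 841--854.

\bibitem{BR}
M.~Beck and S.~Robins,
\emph{Computing the Continuous Discretely}, 2nd ed., Springer, 2015.

\bibitem{BL}
K.~J. B\"or\"oczky and M.~Ludwig,
\emph{Minkowski valuations on lattice polytopes},
J. Eur. Math. Soc. \textbf{21} (2019), 163--197.

\bibitem{CL}
F.~Castillo and F.~Liu,
\emph{On the Todd class of the permutohedral variety},
Algebr. Comb. \textbf{4} (2021), 387--407; arXiv:1909.09127.

\bibitem{Edm}
J.~Edmonds,
\emph{Submodular functions, matroids, and certain polyhedra},
in: Combinatorial Structures and their Applications, Gordon and Breach, 1970,
69--87.

\bibitem{Ehr}
E.~Ehrhart,
\emph{Sur les poly\`edres rationnels homoth\'etiques \`a $n$ dimensions},
C. R. Acad. Sci. Paris \textbf{254} (1962), 616--618.

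\bibitem{Fer}
L.~Ferroni,
\emph{Matroids are not Ehrhart positive},
Adv. Math. \textbf{402} (2022), 108337; arXiv:2105.04465.

\bibitem{Fuj}
S.~Fujishige,
\emph{Submodular Functions and Optimization}, 2nd ed., Elsevier, 2005.

\bibitem{JR}
K.~Jochemko and M.~Ravichandran,
\emph{Generalized permutahedra: Minkowski linear functionals and Ehrhart
positivity},
Mathematika \textbf{68} (2022), 217--236; arXiv:1909.08448.

\bibitem{Pan}
E.~Panzer,
\emph{The Tutte polynomial determines the linear coefficient of the Ehrhart
polynomial},
arXiv:2608.28585 (2026).

\bibitem{Pos}
A.~Postnikov,
\emph{Permutohedra, associahedra, and beyond},
Int. Math. Res. Not. IMRN (2009), no.~6, 1026--1106.

\bibitem{PRW}
A.~Postnikov, V.~Reiner and L.~Williams,
\emph{Faces of generalized permutohedra},
Doc. Math. \textbf{13} (2008), 207--273.

\end{thebibliography}

\end{document}
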